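\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\h}{H^{s}_{\e}}
\newcommand{\Up}{\Upsilon}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title[A Weyl law for the min-max levels]{Nonlinear fractional magnetic
Schr\"odinger equation: a Weyl law for the min-max levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\[
\e^{2s}(-\Delta)^{s}_{A/\e}u+V(x)u=f(|u|^{2})u \quad\text{in }\R^{N},
\]
where $s\in(0,1]$, $V$ is confining, $A$ is uniformly continuous and $f$ is superlinear and subcritical. We find the asymptotic distribution of the whole Ljusternik--Schnirelmann sequence of critical values $c_k(\e)$: if $\e\to0$ and $\e^Nk\to\kappa$, then
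\[
c_k(\e)\to\sup_{\mu>0}\Big\{\kappa\mu-\int P(\mu,V(x))\,dx\Big\},
\]
where the function $P$ depends only on $N$, $s$ and $f$. A Weyl law for the Lane--Emden equation in a bounded domain follows. The proof uses a min-max invariant of even functionals which is exactly additive under direct sums.
\end{abstract}

\maketitle

\section{introduction}

\noindent
The subject of this paper is the nonlinear Schr\"odinger equation
\begin{equation}\label{P}
\e^{2s}(-\Delta)^{s}_{A/\e}u+V(x)u=f(|u|^{2})u \quad\text{in }\R^{N}
\end{equation}
with a small parameter $\e>0$. Here $N\ge1$, $s\in(0,1]$, $u$ is complex valued, $V$ is an electric potential and $A$ a magnetic one. For $s=1$ the operator is $(-\Delta)^1_A=-(\nabla-\imath A)^2$. For $s<1$ it is
\[
(-\Delta)^{s}_{A}u(x)=c_{N,s}\,\mathrm{p.v.}\int_{\R^N}\frac{u(x)-e^{\imath(x-y)\cdot A(\frac{x+y}{2})}u(y)}{|x-y|^{N+2s}}\,dy,
\]
with the usual constant $c_{N,s}$. This operator was modelled by d'Avenia and Squassina \cite{DS} on the relativistic Hamiltonian of Ichinose and Tamura \cite{IT}.

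A basic question about \eqref{P} is how many solutions it has as $\e\to0$, and at which energies. Under the condition $\liminf_{|x|\to\infty}V>\inf V>0$ of Rabinowitz \cite{Rab}, Ambrosio and d'Avenia \cite{AD} obtained a ground state, and bounded the number of solutions from below by the category of the set of minima of $V$. The corresponding results for $s=1$ are in \cite{CL,C}, and concentration and local wells are studied in \cite{A1,A2}. For $s=1$ and $A=0$, Chen and Wang \cite{CW} showed that the number of solutions localized in a well tends to infinity. All these results concern energies of order $\e^N$. They describe the bottom of the nonlinear spectrum, which corresponds to the first few eigenvalues of a linear operator.

When $V$ is confining, the symmetric min-max theory \cite{AR,FR} gives an unbounded sequence of critical values, and one expects an analogue of Weyl's law for it. As far as we know, only orders of growth have been found for superlinear equations, even when $s=1$ and $A=0$. For $-\Delta u=|u|^{p-2}u$ in a bounded domain, the estimates of Bahri and Lions \cite{BL} and Tanaka \cite{T} show that symmetric min-max values grow like $k^{2p/(N(p-2))}$, up to different constants on the two sides.

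Weyl laws for nonlinear spectra were proposed by Gromov \cite{G}. They have been proved for the volume spectrum \cite{LMN}, the Allen--Cahn energy \cite{GG} and the $p$-Laplacian \cite{M}. Those proofs cut the domain into pieces and use a covering argument of Ljusternik--Schnirelmann type, which needs nonnegative local energies or a quotient of two terms of the same degree. The energy of \eqref{P} has neither property. Our aim is to prove a Weyl law for it.

It costs nothing to pose \eqref{P} in an open set $\Omega$, with $u=0$ outside; the main case is $\Omega=\R^N$. We assume:
\begin{enumerate}
\item[$(V)$] $\Omega\subset\R^N$ is open and nonempty, $|\partial\Omega|=0$, $V\in C(\overline\Omega)$, $V\ge0$ and, if $\Omega$ is unbounded, $V(x)\to\infty$ as $|x|\to\infty$;
\item[$(A)$] $A:\R^N\to\R^N$ is uniformly continuous.
\end{enumerate}
With $F(t)=\int_0^tf$, the nonlinearity is required to satisfy:
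\begin{enumerate}
\item[$(f_1)$] $f\in C([0,\infty))$ is strictly increasing and $f(0)=0$;
\item[$(f_2)$] $f(t)\le C(1+t^{(q-2)/2})$ for some $q\in(2,2^*_s)$, where $2^*_s=2N/(N-2s)_+$;
\item[$(f_3)$] $\frac\theta2F(t)\le tf(t)$ for some $\theta>2$ and all $t>0$.
\end{enumerate}
These hypotheses include those of \cite{AD} when $V$ tends to infinity.

Let $[\,\cdot\,]^2_A$ be the quadratic form of $(-\Delta)^s_A$. The energy of \eqref{P} and its min-max levels are
\begin{gather*}
I_\e(u)=\frac{\e^{2s}}2[u]^2_{A/\e}+\frac12\int_\Omega V|u|^2\,dx-\frac12\int_\Omega F(|u|^2)\,dx,\\
c_k(\e)=\inf\Big\{c:\ \ind\big\{u\ne0:\ \max_{t>0}I_\e(tu)<c\big\}\ge k\Big\},
\end{gather*}
where $\ind$ is the $\Z_2$-cohomological index of Fadell and Rabinowitz, normalized by $\ind S^{k-1}=k$. Each $c_k(\e)$ is the energy of a solution, and $c_1(\e)$ is the ground state level. Our main result is the following.

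\begin{Th}\label{main}
Assume $(f_1)$--$(f_3)$. There is a function $P:(0,\infty)\times[0,\infty)\to[0,\infty)$, depending only on $N$, $s$ and $f$, with the following property. Let $\Omega$, $V$, $A$ satisfy $(V)$ and $(A)$, and let $\kappa>0$. If $\e\to0$ and $\e^Nk\to\kappa$, then
\begin{equation}\label{weyl}
c_k(\e)\longrightarrow\cE(\kappa):=\sup_{\mu>0}\Big\{\kappa\mu-\int_\Omega P(\mu,V(x))\,dx\Big\}\in(0,\infty).
\end{equation}
The function $P(\mu,v)$ is nondecreasing in $\mu$ and nonincreasing in $v$, and for each $\mu$ it vanishes when $v$ is large. If $f(t)=t^{(p-2)/2}$, then
\begin{equation}\label{scalingP}
P(\mu,v)=v^{\frac p{p-2}}\,P\big(\mu\,v^{\frac N{2s}-\frac p{p-2}},1\big)\qquad(v>0).
\end{equation}
\end{Th}

The sum of the first $k$ eigenvalues of a linear operator $H$ equals $\sup_\mu\{k\mu-\operatorname{Tr}(H-\mu)_-\}$, and Weyl's law computes the trace by integrating a local density. So \eqref{weyl} says that the $k$-th critical value behaves like the energy of $k$ fermions, with chemical potential $\mu$ and pressure $P$. The limit does not depend on the magnetic field, and it depends on $V$ only through its distribution function.

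We call two solutions \emph{distinct} if they do not differ by a constant phase.

\begin{Cor}\label{count}
Under the assumptions of Theorem \ref{main}, for every $E>0$,
\[
\lim_{\e\to0}\e^N\#\{k:\ c_k(\e)\le E\}=\kappa(E):=\inf_{\mu>0}\frac1\mu\Big(E+\int_\Omega P(\mu,V(x))\,dx\Big)>0.
\]
In particular \eqref{P} has at least $(\frac12\kappa(E)+o(1))\e^{-N}$ distinct solutions of energy at most $E$.
\end{Cor}

If $A=0$ we may use real valued functions throughout. The proofs do not change, although $P$ may. For powers we obtain the high energy asymptotics of a fixed equation.

\begin{Th}\label{high}
Let $f(t)=t^{(p-2)/2}$ with $2<p<2^*_s$, let $A=0$, and let $c_k=c_k(1)$ be the min-max levels among real valued functions.
\begin{enumerate}[label=(\roman*)]
\item There is $C_{N,s,p}\in(0,\infty)$ such that, for $V=0$ and every bounded $\Omega$ as in $(V)$,
\[
\lim_{k\to\infty}k^{-\varrho}c_k=C_{N,s,p}\,|\Omega|^{1-\varrho},\qquad\varrho=\frac{2sp}{N(p-2)}.
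\]
\item If $\Omega=\R^N$ and $V$ is continuous, positive away from $0$ and homogeneous of degree $\beta>0$, then $k^{-\varrho_\beta}c_k$ has a finite positive limit, where
$\varrho_\beta=\frac{2s}{N(2s+\beta)}\big(N+\frac{\beta p}{p-2}\big)$.
\end{enumerate}
\end{Th}

These results have three limitations. The function $P$ is obtained as a limit and is not computed. We count the levels given by the cohomological index, not all critical values. Finally, we do not treat wells of finite depth in $\R^N$, for which the Palais--Smale condition may fail at these levels.

The obstacle in the proof is that the levels of a direct sum of functionals are not expressed in any simple way by the levels of the summands. We therefore introduce a number $\Up_J(\mu)$, obtained by minimizing the maximum of ``energy minus $\mu$ times dimension'' over a class of equivariant cycles. It is exactly additive, so that it can be computed by cutting $\R^N$ into cubes. We then show that the min-max levels of a sum of many functionals are asymptotically the Legendre transform of $-\Up_J$.

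The definition of $\Up_J$ is modelled on the Upsilon invariant of knots of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}, in the form given by Livingston \cite{Li}. The chains are those of Smith theory and of Yang's index \cite{Y}, and their product is the cup product of Tate cohomology \cite[Chapter XII]{CE}. The construction of $P$ follows the usual thermodynamic limit \cite{Ru}, and the dyadic count in Lemma \ref{haar} is in the spirit of Birman and Solomyak \cite{BS}.

Section \ref{sec2} contains the functional setting. The invariant is studied in Section \ref{sec3} and the function $P$ in Section \ref{sec4}. Theorems \ref{main} and \ref{high} are proved in Sections \ref{sec5} and \ref{sec6}.

\subsection*{Notations}
We write $|\cdot|_r$ and $|\cdot|_{r,Q}$ for the norms of $L^r(\R^N)$ and $L^r(Q)$, and $B_R$ for the ball of radius $R$ about the origin. Constants $c,C>0$ may vary between occurrences. Complex function spaces are regarded as real ones. A chain is a finite singular chain with coefficients in $\Z_2$, and $\tau$ is the map induced on chains by $u\mapsto-u$.

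\section{The space $\h$ and the min-max levels}\label{sec2}

Put $\Omega_\e=\e^{-1}\Omega$, $V_\e(x)=V(\e x)$ and $A_\e(x)=A(\e x)$. For $Q\subset\R^N$ let
\[
[u]^2_{A,Q}=\frac{c_{N,s}}2\iint_{Q\times Q}\frac{|u(x)-e^{\imath(x-y)\cdot A(\frac{x+y}2)}u(y)|^2}{|x-y|^{N+2s}}\,dx\,dy
\]
if $s<1$, and $[u]_{A,Q}=|\nabla u-\imath Au|_{2,Q}$ if $s=1$. We omit $Q$ when $Q=\R^N$, and $A$ when $A=0$. Let
\[
\|u\|_\e^2=[u]^2_{A_\e}+\int_{\Omega_\e}V_\e|u|^2\,dx,
\]
and let $\h$ be the closure of $C_c^\infty(\Omega_\e,\C)$ for the norm $(\|u\|_\e^2+|u|_2^2)^{1/2}$. With $G(u)=\frac12F(|u|^2)$, set
\[
J_\e(u)=\frac12\|u\|_\e^2-\int G(u)\,dx .
\]
Then $I_\e(u(\cdot/\e))=\e^NJ_\e(u)$, so the min-max levels of $J_\e$ are $\tilde c_k=\e^{-N}c_k(\e)$.

For a cube $Q$ with centre $x_Q$ we write $u^Q(x)=e^{-\imath A_\e(x_Q)\cdot x}u(x)$. The following estimates are all that we need to know about the operator.

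\begin{Lem}\label{loc}
\begin{enumerate}[label=(\roman*)]
\item For each $L>0$ there is $\delta_L(\e)$, tending to $0$ with $\e$, such that for every cube $Q$ of side $L$
\[
\big|[u]_{A_\e,Q}-[u^Q]_Q\big|\le\delta_L(\e)|u|_{2,Q},
\]
and $\big|[u]_{A_\e}-[u^Q]\big|\le\delta_L(\e)|u|_2$ if $u$ vanishes outside $Q$.
\item If the supports of $u_1,\dots,u_n$ are at mutual distance at least $d$, then
\[
\Big[\sum_ju_j\Big]^2_{A_\e}\le\sum_j[u_j]^2_{A_\e}+Cd^{-2s}\sum_j|u_j|_2^2 .
\]
\item If $\chi_j:\R^N\to[0,1]$ have disjoint supports and $|\nabla\chi_j|\le2/d$, then
\[
\Big(\sum_j[\chi_ju]^2_{A_\e}\Big)^{1/2}\le[u]_{A_\e}+Cd^{-s}|u|_2 .
\]
\end{enumerate}
The constants $C$ depend only on $N$ and $s$.
\end{Lem}

\begin{proof}
For $s=1$ these follow at once from the product rule, so let $s<1$.

(i) Let $\omega$ be the modulus of continuity of $A$, and put $b=A_\e(\frac{x+y}2)-A_\e(x_Q)$. Then
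\[
|u(x)-e^{\imath(x-y)\cdot A_\e(\frac{x+y}2)}u(y)|=|u^Q(x)-e^{\imath(x-y)\cdot b}u^Q(y)| .
\]
This differs from $|u^Q(x)-u^Q(y)|$ by at most $|e^{\imath(x-y)\cdot b}-1|\,|u(y)|$. In both assertions only $y\in Q$ contributes to the error, and then $|b|\le\omega(\e(\sqrt NL+|x-y|))$. By Minkowski's inequality we may take
\[
\delta_L(\e)^2=\frac{c_{N,s}}2\int_{\R^N}\min\big\{4,|z|^2\omega(\e(\sqrt NL+|z|))^2\big\}\frac{dz}{|z|^{N+2s}},
\]
which tends to $0$ by dominated convergence.

(ii) If $u=\sum u_j$, the mixed terms are bounded by
\[
c_{N,s}\iint_{|x-y|\ge d}\frac{|u(x)||u(y)|}{|x-y|^{N+2s}}\,dx\,dy\le Cd^{-2s}|u|_2^2 .
\]

(iii) Regard $\chi=(\chi_j)$ as a map into $\ell^2$. Then $|\chi|\le1$ and $|\chi(x)-\chi(y)|\le C\min\{1,|x-y|/d\}$. For real $\phi$,
\[
|\chi(x)u(x)-e^{\imath\phi}\chi(y)u(y)|\le|u(x)-e^{\imath\phi}u(y)|+|\chi(x)-\chi(y)|\,|u(y)|,
\]
and Minkowski's inequality applies again.
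\end{proof}

\begin{Lem}\label{emb}
$\|\cdot\|_\e$ is an equivalent norm on $\h$, and $\h$ is compactly embedded in $L^r(\R^N,\C)$ for $2\le r<2^*_s$.
\end{Lem}

\begin{proof}
Take $R$ with $V_\e\ge1$ on $\Omega_\e\setminus B_R$. The $L^2$ norm of $u$ outside $B_R$ is at most $\|u\|_\e$. The diamagnetic inequality $[\,|u|\,]\le[u]_{A_\e}$ and Poincar\'e's inequality on $B_{2R}$ then give $|u|_2\le C\|u\|_\e$. Hence $|u|$ is controlled in $H^s(\R^N)$, and $u$ in $L^r$. A bounded set of $\h$ is precompact in $L^2_{\rm loc}$ by Lemma \ref{loc}(i), and has uniformly small $L^2$ tails by $(V)$. Interpolation concludes the proof.
\end{proof}

By $(f_1)$ and $(f_2)$, for every $\xi>0$,
\begin{equation}\label{growth}
0\le G(u)\le\xi|u|^2+C_\xi|u|^q .
\end{equation}
By $(f_3)$, $G(\lambda u)\ge\lambda^\theta G(u)$ for $\lambda\ge1$. Put $\gamma=1-2/\theta$. Then, for any norm and any $a\ge1$,
\begin{equation}\label{AR}
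\frac12\|a^{1/\theta}u\|^2-\int G(a^{1/\theta}u)\,dx\le a\Big(\frac{a^{-\gamma}}2\|u\|^2-\int G(u)\,dx\Big).
\end{equation}
Thus a small relative error in the quadratic part costs a small relative error in the energy.

We recall some standard facts; see \cite[Section 3]{SW}. For $u\ne0$ the function $t\mapsto J_\e(tu)$ increases on $[0,t(u)]$ and then decreases to $-\infty$, the divergence being uniform on compact subsets of $\h\setminus\{0\}$. The number $t(u)$ depends continuously on $u$. The Nehari set $\N=\{t(u)u:u\ne0\}$ is closed and bounded away from $0$. The function $\Psi(u)=J_\e(t(u)u)$ is of class $C^1$ on the unit sphere, where its critical points and Palais--Smale sequences correspond to those of $J_\e$ on $\N$.

By $(f_3)$ and Lemma \ref{emb}, $\Psi$ satisfies the Palais--Smale condition. So the index theory of \cite{FR} (see also \cite{PAO}) applies to the open symmetric cones
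\[
O_c=\{u\ne0:\ \Psi(u)<c\}.
\]
It shows that the numbers $\tilde c_k=\inf\{c:\ind O_c\ge k\}$ are critical values of $J_\e$ and tend to infinity. Moreover, if $j$ of them coincide, then the critical set at that level has index at least $j$.

By definition, $\ind O\ge k$ means that $e^{k-1}\ne0$, where $e\in H^1(O/\pm;\Z_2)$ is the class of the double cover. We use Yang's description of this condition.

\begin{Lem}\label{yang}
An open symmetric set $O\subset\h\setminus\{0\}$ has index at least $k$ if and only if it contains chains $\xi_j$ of dimension $j=0,\dots,k-1$ such that $\xi_0$ consists of an odd number of points and $\partial\xi_j=(1+\tau)\xi_{j-1}$ for $j\ge1$.
\end{Lem}

\begin{proof}
The kernel of the projection of chains from $O$ to $O/\pm$ is the image of $1+\tau$. The connecting map of the resulting exact sequence is the cap product with $e$. So the $\xi_j$ project to cycles with $[\bar\xi_{j-1}]=e\frown[\bar\xi_j]$, and $e^{k-1}$ takes the value $1$ on $\bar\xi_{k-1}$. Conversely, lift a cycle on which $e^{k-1}$ takes the value $1$ to a chain $\xi_{k-1}$, and solve successively for $\xi_{k-2},\dots,\xi_0$.
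\end{proof}

\section{An additive min-max invariant}\label{sec3}

In this section a \emph{functional} is an even continuous function $J$ on a real normed space $E$ with $J(0)=0$. Let $C(E)=\bigoplus_{j\ge0}C_j(E;\Z_2)$, so that a chain may contain simplices of different dimensions. Let $[0]$ be the $0$-simplex at the origin, and put
\[
D=\partial+1+\tau .
\]
Since $\partial$ commutes with $\tau$ and $\tau^2=1$, we have $D^2=0$. Also $D[0]=0$.

\begin{Def}
Let $\mu\ge0$. The \emph{weight} of a singular simplex $\sigma$ is
\[
w_\mu(\sigma)=\max(J\circ\sigma)-\mu\dim\sigma .
\]
The weight of a chain is the largest weight of its simplices, and $w_\mu(0)=-\infty$. For $\mu>0$ we define
\[
\Up_J(\mu)=\inf_{y\in C(E)}w_\mu([0]+Dy)\in[-\infty,0].
\]
\end{Def}

Clearly $\Up_J$ is nonincreasing. Barycentric subdivision commutes with $D$ and fixes $[0]$. It replaces a simplex by simplices of the same dimension contained in it. We may therefore always assume that the simplices of $y$ are as small as we like.

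\begin{Lem}\label{basic}
\begin{enumerate}[label=(\roman*)]
\item If $T:E\to E'$ is odd and continuous, $a>0$ and $J'\circ T\le aJ$, then $\Up_{J'}(a\mu)\le a\Up_J(\mu)$. In particular $\Up_{aJ}(a\mu)=a\Up_J(\mu)$.
\item If $E=\R$, then $\Up_J(\mu)\ge-\mu$. If $J(t)=\alpha t^2-b|t|^q$ with $b>0$, then $\Up_J(\mu)=0$ for $\alpha\ge\alpha_0(\mu,b)$, where $\alpha_0\to0$ as $\mu\to0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) The map induced by $T$ on chains commutes with $D$ and fixes $[0]$.

(ii) Fix $t>0$ and define a linear form $\varphi:C(\R)\to\Z_2$ as follows. On a point $x$ it is $1$ exactly when $|x|<t$. On a path it is the number of its endpoints in $[t,\infty)$, modulo $2$. It vanishes in higher dimensions.

Each $x$ satisfies exactly one of $|x|<t$, $x\ge t$ and $-x\ge t$. Hence $\varphi(D\sigma)=0$ for a path $\sigma$. The same is clear in the other dimensions. So $\varphi([0]+Dy)=1$ for every $y$, and $[0]+Dy$ contains either a point of $(-t,t)$ or a path through $t$. Thus
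\[
\Up_J(\mu)\ge\min\Big\{\min_{[0,t]}J,\ J(t)-\mu\Big\}.
\]
For the first assertion let $t\to0$. For the second let $t$ be the maximum point of $J$, and choose $\alpha_0$ so that the maximum equals $\mu$ when $\alpha=\alpha_0$.
\end{proof}

Write $(J_1\oplus J_2)(u_1,u_2)=J_1(u_1)+J_2(u_2)$. On $C(E_1)\otimes C(E_2)$ let $\tau$ act diagonally, and define $D$ by the same formula as before. For $\alpha$ of dimension $i$ put $\Theta(\alpha\otimes\beta)=\alpha\otimes\tau^i\beta$. Then $\Theta^2=1$ and
\begin{equation}\label{leibniz0}
D\Theta(\alpha\otimes\beta)=\Theta(D\alpha\otimes\tau\beta+\alpha\otimes D\beta).
\end{equation}
Indeed, both sides are equal to
$\partial\alpha\otimes\tau^i\beta+\alpha\otimes\tau^i\partial\beta+\alpha\otimes\tau^i\beta+\tau\alpha\otimes\tau^{i+1}\beta$.

The shuffle product $C(E_1)\otimes C(E_2)\to C(E_1\times E_2)$ and the Alexander--Whitney map in the opposite direction are natural chain maps, so both commute with $D$. Let $\alpha\boxtimes\beta$ be the image of $\Theta(\alpha\otimes\beta)$ under the shuffle product. Then $[0]\boxtimes[0]=[0]$ and
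\begin{equation}\label{leibniz}
D(\alpha\boxtimes\beta)=D\alpha\boxtimes\tau\beta+\alpha\boxtimes D\beta .
\end{equation}
Every simplex of $\alpha\boxtimes\beta$ lies in a product $\sigma_1\times(\pm\sigma_2)$ of simplices of $\alpha$ and $\beta$, and has dimension $\dim\sigma_1+\dim\sigma_2$.

\begin{Prop}\label{add}
$\Up_{J_1\oplus J_2}(\mu)=\Up_{J_1}(\mu)+\Up_{J_2}(\mu)$.
\end{Prop}

\begin{proof}
Let $z_i=[0]+Dy_i$. By \eqref{leibniz},
\[
z_1\boxtimes z_2=[0]+D\big([0]\boxtimes y_2+y_1\boxtimes\tau z_2\big),
\]
and $w_\mu(z_1\boxtimes z_2)\le w_\mu(z_1)+w_\mu(z_2)$. This proves ``$\le$''.

For the converse let $a_i<\Up_{J_i}(\mu)$. Then $[0]$ is not in the sum of the image of $D$ and the span of the simplices of weight at most $a_i$. So there is a linear form $\varphi_i:C(E_i)\to\Z_2$ which vanishes on both subspaces and has $\varphi_i([0])=1$. By \eqref{leibniz0}, $(\varphi_1\otimes\varphi_2)\circ\Theta$ vanishes on the image of $D$. Compose it with the Alexander--Whitney map. The resulting form $\Phi$ satisfies $\Phi\circ D=0$ and $\Phi([0])=1$. On a $j$-simplex $\sigma=(\sigma_1,\sigma_2)$ it is
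\[
\Phi(\sigma)=\sum_{i=0}^j\varphi_1\big(\sigma_1|_{[0,\dots,i]}\big)\,\varphi_2\big(\tau^i\sigma_2|_{[i,\dots,j]}\big).
\]

Let $z=[0]+Dy$ in $E_1\times E_2$, subdivided so that $J_1$ oscillates by less than $\delta$ on each simplex. Since $\Phi(z)=1$, some simplex $\sigma$ of $z$ has $\Phi(\sigma)\ne0$. Hence, for some $i$,
\[
\max(J_1\circ\sigma_1)-\mu i>a_1,\qquad\max(J_2\circ\sigma_2)-\mu(j-i)>a_2 .
\]
Therefore $w_\mu(z)\ge w_\mu(\sigma)>a_1+a_2-\delta$, which proves ``$\ge$''.
\end{proof}

\begin{Cor}\label{sums}
Let $T_i:E\to E_i$ be odd and continuous, and suppose that $J\ge\sum_iJ_i\circ T_i$, where the sum is finite or converges uniformly on compact sets. Then $\Up_J(\mu)\ge\sum_i\Up_{J_i}(\mu)$.
\end{Cor}

\begin{proof}
Given $y$ and $\delta>0$, choose $n$ so that $J\ge\sum_{i\le n}J_i\circ T_i-\delta$ on the support of $[0]+Dy$, which is compact. Map $y$ into $E_1\times\dots\times E_n$ and apply Proposition \ref{add}. This gives $w_\mu([0]+Dy)\ge\sum_{i\le n}\Up_{J_i}(\mu)-\delta$. The omitted terms are nonpositive.
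\end{proof}

Next we relate these chains to the min-max levels.

\begin{Lem}\label{levels}
\begin{enumerate}[label=(\roman*)]
\item $\tilde c_k\ge\Up_{J_\e}(\mu)+\mu k$ for all $k\ge1$ and $\mu>0$.
\item Let $y\in C(\h)$. Suppose that, in dimensions at most $k$, the chain $[0]+Dy$ lies in $\{J_\e<0\}$ and $y$ lies in $\{J_\e\le c\}$. Then $\tilde c_k\le c$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Let $c>\tilde c_k$, and take $\xi_0,\dots,\xi_{k-1}$ in $O_c$ from Lemma \ref{yang}. For $\lambda>0$ let $\hat\xi_j$ be the cone with vertex $0$ over the dilated chain $\lambda\xi_j$. It has dimension $j+1$ and lies in $\{J_\e<c\}$. Moreover
\[
\partial\hat\xi_0=\lambda\xi_0+[0],\qquad\partial\hat\xi_j=\lambda\xi_j+(1+\tau)\hat\xi_{j-1}\quad(j\ge1).
\]
Hence $[0]+D\sum_j\hat\xi_j=\sum_j\lambda\xi_j+(1+\tau)\hat\xi_{k-1}$. For large $\lambda$ this chain has weight at most $c-\mu k$.

(ii) Let $c'>c$. The open sets $O_{c'}$ and $\h\setminus\N$ cover $\{J_\e\le c\}$. After subdivision, every simplex of $y$ of dimension at most $k$ which meets $\N$ lies in $O_{c'}$.

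The open set $W=\{tu:u\in\N,\ 0\le t<1\}$ is symmetric, its boundary is $\N$, and $J_\e\ge0$ on it. Let $\pi$ be the linear map which keeps the simplices contained in $W$ and discards the others. Put $\rho=\partial\pi+\pi\partial$. Then $\rho$ commutes with $\partial$ and $\tau$, and it vanishes on chains in $\{J_\e<0\}$. Also $\rho\sigma$ is a sum of faces of $\sigma$, and is zero unless $\sigma$ meets both $W$ and its complement. In that case $\sigma$ meets $\N$.

Let $y_j$ be the $j$-dimensional part of $y$. The chains $\xi_{j-1}=\rho y_j$, $1\le j\le k$, therefore lie in $O_{c'}$. For $1\le j\le k-1$ the chain $\partial y_{j+1}+(1+\tau)y_j$ lies in $\{J_\e<0\}$, so $\partial\xi_j=(1+\tau)\xi_{j-1}$. In dimension zero we get $\pi\partial y_1=[0]+(1+\tau)\pi y_0$. So $\xi_0=\partial\pi y_1+\pi\partial y_1$ has an odd number of points. By Lemma \ref{yang}, $\tilde c_k\le c'$.
\end{proof}

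For a sum of many functionals, inequality (i) is asymptotically sharp once we maximize over $\mu$. To see this we raise $\mu$ in small steps, in one summand at a time.

\begin{Prop}\label{sweep}
Let $\mathcal F$ be a finite set of functionals, and let $0=\mu_0<\mu_1<\dots<\mu_M$ with $\mu_{m+1}-\mu_m\le\delta$. Assume that $\Up_{J'}(\mu_M)>-\infty$ for all $J'\in\mathcal F$. Then there is $K>0$ with the following property. Let $J=J_1\oplus\dots\oplus J_n$ with $J_i\in\mathcal F$, and put
\[
S_0=0,\qquad S_m=\sum_{i=1}^n\Up_{J_i}(\mu_m)\quad(1\le m\le M).
\]
If $S_M+n+\mu_Mk<0$, there is a chain $y$ such that, in dimensions at most $k$, the chain $[0]+Dy$ lies in $\{J<0\}$ and $y$ lies in
\[
\Big\{J\le\max_{0\le m\le M}(S_m+\mu_mk)+\delta k+n+K\Big\}.
\]
\end{Prop}

\begin{proof}
Let $\Up_i^m=\Up_{J_i}(\mu_m)$ for $m\ge1$ and $\Up_i^0=0$. Choose $z_i^m=[0]+Dh_i^m$ with $w_{\mu_m}(z_i^m)\le\Up_i^m+1$ and $h_i^0=0$. We make the same choice for equal functionals, so only finitely many chains are used. Let $K/2$ be an upper bound for all the numbers $|\Up_i^m|$ and for the values of $J_i$ on all the $h_i^m$. It does not depend on $n$.

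For $0\le m<M$ and $0\le l\le n$ put
\[
Z_{m,l}=z_1^{m+1}\boxtimes\dots\boxtimes z_l^{m+1}\boxtimes z_{l+1}^m\boxtimes\dots\boxtimes z_n^m,
\]
with the brackets nested to the right. Then $Z_{0,0}=[0]$ and $Z_{m,n}=Z_{m+1,0}$ for $m<M-1$.

By \eqref{leibniz}, a product of $D$-cycles is a $D$-cycle. For a $D$-cycle $Z$ we also have $Dh\boxtimes Z=D(h\boxtimes\tau Z)$ and $Z\boxtimes Dh=D(Z\boxtimes h)$. Hence
\[
Z_{m,l-1}+Z_{m,l}=Dy_{m,l}\qquad(1\le l\le n),
\]
where $y_{m,l}$ is obtained from $Z_{m,l}$ by replacing the $l$-th factor by $h_l^m+h_l^{m+1}$ and applying $\tau$ to the product of the later factors.

On a $j$-simplex of $z_i^m$ or of $z_i^{m+1}$ we have $J_i\le\Up_i^m+1+(\mu_m+\delta)j$, because $\Up_i^{m+1}\le\Up_i^m$. So on a simplex of $y_{m,l}$ of dimension at most $k$,
\[
J\le\frac K2+\sum_{i\ne l}(\Up_i^m+1)+(\mu_m+\delta)k\le S_m+\mu_mk+\delta k+n+K .
\]
Let $y$ be the sum of all the $y_{m,l}$. Then $[0]+Dy=z_1^M\boxtimes\dots\boxtimes z_n^M$. On the simplices of this chain of dimension at most $k$, we have $J\le S_M+n+\mu_Mk<0$.
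\end{proof}

\section{The pressure}\label{sec4}

We begin with two rough lower bounds. The first will dispose of the corridors between cubes and of the region where $V$ is large.

\begin{Lem}\label{haar}
Let $\eta\in(0,1]$ and $v_0,\mu>0$. There are numbers $n_*\ge0$ and $v_*>0$, depending only on $\eta,v_0,\mu,N,s,f$, with the following property. Suppose that $V\ge v_0$ and $\delta_1(\e)^2\le v_0/4$. Let $\mathcal C$ be any family of cubes of the unit lattice, and put
\[
\mathcal R(u)=\frac\eta2\|u\|_\e^2-\sum_{U\in\mathcal C}\int_UG(u)\,dx,\qquad u\in\h .
\]
Then
\[
\Up_{\mathcal R}(\mu)\ge-\mu\,n_*\,\#\big\{U\in\mathcal C:\ U\text{ meets }\{x\in\Omega_\e:V_\e(x)<v_*\}\big\}.
\]
For fixed $\eta$ and $v_0$ we can take $n_*=0$ when $\mu$ is small.
\end{Lem}

\begin{proof}
Fix $\rho_0=N(\frac12-\frac1q)<\rho<s'<s$, which is possible since $q<2^*_s$. Let $(e_\nu)$ be the real orthonormal basis of $L^2(U,\C)$ formed by the Haar functions and their multiples by $\imath$. Let $g(\nu)\ge0$ be the generation of $e_\nu$. Thus the $e_\nu$ with $g(\nu)\le g$ span the functions that are constant on the dyadic cubes of side $2^{-g}$.

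Let $\phi=\sum z_\nu e_\nu$. Poincar\'e's inequality on these cubes gives $\sum_{g(\nu)>g}z_\nu^2\le C4^{-sg}[\phi]_U^2$. Hence
\begin{equation}\label{h1}
\sum_\nu4^{s'g(\nu)}z_\nu^2\le C\big([\phi]_U^2+|\phi|_{2,U}^2\big).
\end{equation}
The functions of one generation have bounded overlap and size at most $C2^{Ng/2}$. So the part of $\phi$ of generation $g$ has $L^q$ norm at most $C2^{\rho_0g}(\sum_{g(\nu)=g}|z_\nu|^q)^{1/q}$. Summing over $g$ with H\"older's inequality, we get
\begin{equation}\label{h2}
|\phi|_{q,U}^q\le C\sum_\nu|t_\nu|^q,\qquad t_\nu=2^{\rho g(\nu)}z_\nu .
\end{equation}

We may discard the cubes which miss $\Omega_\e$. For the others let $v_U=\inf_{U\cap\Omega_\e}V_\e\ge v_0$, and let $t_{U,\nu}$ be the numbers $t_\nu$ for $\phi=u^U$. Lemma \ref{loc}(i) gives $[u]_{A_\e,U}^2\ge\frac12[u^U]_U^2-\frac{v_0}4|u|_{2,U}^2$. Using \eqref{growth} with $\xi=\eta v_0/8$, and then \eqref{h1} and \eqref{h2}, we find
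\[
\mathcal R(u)\ge\sum_{U\in\mathcal C}\Big(\frac\eta4\big([u^U]_U^2+v_U|u|_{2,U}^2\big)-C|u|_{q,U}^q\Big)
\ge\sum_{U,\nu}\big(\alpha_{U,\nu}t_{U,\nu}^2-b|t_{U,\nu}|^q\big).
\]
Here
\[
\alpha_{U,\nu}=c\big(4^{(s'-\rho)g(\nu)}+v_U4^{-\rho g(\nu)}\big),
\]
and $b,c>0$ do not depend on $\mu$. The map $u\mapsto(\alpha_{U,\nu}^{1/2}t_{U,\nu})$ is linear and bounded from $\h$ to $\ell^2$, and $\alpha_{U,\nu}\ge c$. So the last series converges uniformly on compact sets, and Corollary \ref{sums} applies.

By Lemma \ref{basic}(ii), each term contributes at least $-\mu$, and contributes $0$ if $\alpha_{U,\nu}\ge\alpha_0(\mu,b)$. Let $n_*$ be the number of $\nu$ with $c4^{(s'-\rho)g(\nu)}<\alpha_0$. It is finite, and it is zero for small $\mu$. Finally choose $v_*$ so that $cv_*4^{-\rho g(\nu)}\ge\alpha_0$ for these $\nu$.
\end{proof}

The second bound allows $V$ to vanish. Let $J_\e^{v_0}$ be the functional $J_\e$ with $V+v_0$ in place of $V$.

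\begin{Lem}\label{mass}
Let $a>1$ and $\ell\ge1$. There is $v_0>0$ such that, for small $\e$ and all $\mu>0$,
\[
\Up_{J_\e}(\mu)\ge\Up_{J_\e^{v_0}}(a\mu)-C\mu(\e\ell)^{-N},
\]
where $C$ depends only on $\Omega$ and $V$.
\end{Lem}

\begin{proof}
Tile $\R^N$ by cubes $Q$ of side $\ell$, and let $m_Q(u)=\ell^{-N/2}\int_Qu^Q\,dx$. By Poincar\'e's inequality and Lemma \ref{loc}(i), there is $C_0=C_0(N,s)\ge1$ such that, for small $\e$,
\[
|u|_{2,Q}^2\le2|m_Q(u)|^2+C_0\ell^{2s}[u]_{A_\e,Q}^2 .
\]
We use this on the family $\mathcal S$ of cubes which meet $\{x\in\Omega_\e:V_\e<1\}$. This family has at most $C(\e\ell)^{-N}$ elements. On the other cubes we use $V_\e\ge1$. Summing,
\[
|u|_2^2\le C_0\ell^{2s}\|u\|_\e^2+2\sum_{Q\in\mathcal S}|m_Q(u)|^2 .
\]
Take $v_0=(1-a^{-\gamma})/(C_0\ell^{2s})$. Then, by \eqref{AR},
\begin{align*}
J_\e(u)&\ge\frac{a^{-\gamma}}2\big(\|u\|_\e^2+v_0|u|_2^2\big)-\int G(u)\,dx-v_0\sum_{Q\in\mathcal S}|m_Q(u)|^2\\
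&\ge a^{-1}J_\e^{v_0}(a^{1/\theta}u)-v_0\sum_{Q\in\mathcal S}|m_Q(u)|^2 .
\end{align*}
The last sum consists of $2\#\mathcal S$ functionals of one real variable. We conclude by Corollary \ref{sums} and Lemma \ref{basic}, recalling that $\Up\le0$.
\end{proof}

Now let $X_L$ be the closure of $C_c^\infty((0,L)^N,\C)$ in $H^s(\R^N,\C)$. For $v\ge0$ and $u\in X_L$ put
\[
J_{L,v}(u)=\frac12\big([u]^2+v|u|_2^2\big)-\int G(u)\,dx,\qquad p_L(\mu,v)=-L^{-N}\Up_{J_{L,v}}(\mu)\ge0 .
\]
This is the case $\Omega=(0,1)^N$, $V=v$, $A=0$, $\e=1/L$ of $J_\e$, so the previous results apply to it. We define
\begin{equation}\label{defP}
P(\mu,v)=\sup_{\mu'<\mu}\ \limsup_{L\to\infty}p_L(\mu',v)\quad(v>0),\qquad P(\mu,0)=\sup_{v>0}P(\mu,v).
\end{equation}

\begin{Prop}\label{pressure}
The function $P$ is finite, nondecreasing in $\mu$ and nonincreasing in $v$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item $\limsup_Lp_L(\mu',v)\le P(\mu,v)\le\liminf_Lp_L(\mu,v)$ for $0<\mu'<\mu$ and $v>0$;
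\item $P(\mu,v)\le P(a\mu,v')$ if $a\ge1$ and $0<v\le v'\le a^\gamma v$;
\item for each $\mu$, $P(\mu,v)=0$ when $v$ is large;
\item $P(\mu,v)/\mu$ tends to $\infty$ as $\mu\to\infty$, and to $0$ as $\mu\to0$.
\end{enumerate}
\end{Prop}

\begin{proof}
Monotonicity in $\mu$ is clear, and monotonicity in $v$ follows from Lemma \ref{basic}(i). If $v'\le a^\gamma v$, then \eqref{AR} gives $J_{L,v'}(a^{1/\theta}u)\le aJ_{L,v}(u)$. Hence $p_L(a\mu,v')\ge p_L(\mu,v)$, which proves (ii).

Apply Lemma \ref{haar} with $\eta=1$ and $\mathcal C$ the whole lattice. With $v_0=v$ it shows that $P(\mu,v)$ is finite for $v>0$, and zero for small $\mu$. With $v_0=1$ it gives (iii). By Lemma \ref{mass}, for every $\ell\ge1$ there is $v_0>0$ such that
\[
P(\mu,0)\le P(3\mu,v_0)+C\mu\ell^{-N}\qquad\text{for all }\mu>0 .
\]
So $P(\mu,0)$ is finite, and $P(\mu,0)/\mu\to0$ as $\mu\to0$.

Let $v>0$ and $a>1$. Choose $d$ with $1+Cd^{-2s}/v\le a^\gamma$, where $C$ is the constant of Lemma \ref{loc}(ii). A cube of side $\Lambda$ contains $n=\lfloor\Lambda/(L+d)\rfloor^N$ cubes of side $L$ at mutual distance at least $d$. Translate functions $u_1,\dots,u_n\in X_L$ into these cubes, and call their sum $u$. By Lemma \ref{loc}(ii) and \eqref{AR},
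\[
J_{\Lambda,v}(a^{1/\theta}u)\le a\sum_jJ_{L,v}(u_j).
\]
Lemma \ref{basic}(i) and Proposition \ref{add} now yield
\begin{equation}\label{tiling}
\liminf_{\Lambda\to\infty}p_\Lambda(a\mu,v)\ge\Big(\frac L{L+d}\Big)^Np_L(\mu,v).
\end{equation}
Letting $L\to\infty$ we obtain the second inequality in (i). The first holds by definition.

Finally, Lemma \ref{levels}(i) gives $p_1(\mu,v)\ge\mu k-C_k$ for every $k$, with $C_k$ independent of $\mu$. Together with \eqref{tiling} for $L=1$ and $a=2$, this shows that $P(\mu,v)/\mu\to\infty$ as $\mu\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

Set $\Pi(\mu)=\int_\Omega P(\mu,V(x))\,dx$ and $\Pi(0)=0$. By $(V)$ and Proposition \ref{pressure}, $\Pi$ is finite and nondecreasing. Moreover $\Pi(\mu)/\mu$ tends to $0$ as $\mu\to0$ and to $\infty$ as $\mu\to\infty$. It follows that $\cE$ is finite and positive on $(0,\infty)$, with $\cE(0)=0$. Being convex, it is continuous and strictly increasing.

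\begin{Prop}\label{lower}
For all $\mu>0$ and $a>1$,
\[
\liminf_{\e\to0}\e^N\Up_{J_\e}(\mu)\ge-\Pi(a^4\mu).
\]
\end{Prop}

\begin{proof}
It is enough to prove the inequality with $a^3$ in place of $a^4$ when $V\ge v_0>0$. Indeed, we can then apply it to $J_\e^{v_0}$ in Lemma \ref{mass}, use $P(\cdot,V+v_0)\le P(\cdot,V)$, and let $\ell\to\infty$.

So assume $V\ge v_0$. Put $\eta=1-a^{-\gamma/2}$, take $n_*$ and $v_*$ from Lemma \ref{haar}, and choose $R$ with $\{V\le v_*\}\subset B_{R-1}$. Let $d$ and $L>2d$ be integers. Tile $\R^N$ by lattice cubes of side $L$, and let $Q_1,\dots,Q_n$ be those with $\e\overline{Q_j}\subset\Omega\cap B_R$.

Let $v_j$ be the largest number of the form $v_0a^{\gamma i/2}$, $i\in\mathbb N\cup\{0\}$, which does not exceed $\inf_{Q_j}V_\e$. These numbers lie in a finite set independent of $L$ and $\e$. For small $\e$,
\begin{equation}\label{grid}
v_j\le V_\e\le a^\gamma v_j\quad\text{on }Q_j .
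\end{equation}

Choose $\chi_j\in C_c^\infty(Q_j,[0,1])$ with $|\nabla\chi_j|\le2/d$ and $\chi_j=1$ at distance at least $d$ from $\partial Q_j$. For $u\in\h$ let $u_j\in X_L$ be the translate of $(\chi_ju)^{Q_j}$. By Lemma \ref{loc}(i) and (iii),
\[
\Big(\sum_j[u_j]^2\Big)^{1/2}\le[u]_{A_\e}+\big(Cd^{-s}+\delta_L(\e)\big)|u|_2 .
\]
Since $v_0|u|_2^2\le\|u\|_\e^2$, we can fix $d$, depending on $a$ and $v_0$, so that for every $L$ and all small $\e$,
\[
a^{-\gamma}\sum_j\big([u_j]^2+v_j|u_j|_2^2\big)\le(1-\eta)\|u\|_\e^2 .
\]

Let $\mathcal C$ consist of the unit lattice cubes not contained in $\bigcup_j\{\chi_j=1\}$. Then
\[
\int G(u)\,dx\le\sum_j\int G(u_j)\,dx+\sum_{U\in\mathcal C}\int_UG(u)\,dx .
\]
With $\mathcal R$ as in Lemma \ref{haar}, inequality \eqref{AR} gives
\[
J_\e(u)\ge\sum_ja^{-1}J_{L,v_j}(a^{1/\theta}u_j)+\mathcal R(u).
\]
By Corollary \ref{sums} and Lemma \ref{basic}(i),
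\begin{equation}\label{split}
\e^N\Up_{J_\e}(\mu)\ge-\sum_j|\e Q_j|\,p_L(a\mu,v_j)+\e^N\Up_{\mathcal R}(\mu).
\end{equation}

Let $\delta>0$. If $L$ is large, then Proposition \ref{pressure}(i), (ii) and \eqref{grid} give
\[
p_L(a\mu,v_j)\le P(a^2\mu,v_j)+\delta\le P(a^3\mu,V(x))+\delta\qquad(x\in\e Q_j).
\]
So the sum in \eqref{split} is at most $\Pi(a^3\mu)+\delta|B_R|$.

A cube counted in Lemma \ref{haar} is of one of two kinds. Either it lies in some $Q_j$, within distance $d$ of its boundary, or it lies within distance $\sqrt NL$ of $\e^{-1}(\partial\Omega\cap\overline{B_R})$. There are at most $2N(d/L)|B_R|\e^{-N}$ cubes of the first kind. There are $o(\e^{-N})$ of the second kind, because $|\partial\Omega|=0$. Hence
\[
\liminf_{\e\to0}\e^N\Up_{J_\e}(\mu)\ge-\Pi(a^3\mu)-\Big(\delta+2N\mu n_*\frac dL\Big)|B_R| .
\]
Let $L\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{Prop}\label{upper}
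If $\e\to0$ and $\e^Nk\to\kappa$, then $\limsup c_k(\e)\le\cE(\kappa)$.
\end{Prop}

\begin{proof}
Fix $a>1$ and $\delta\in(0,1)$. Choose $0=\mu_0<\dots<\mu_M$, with steps at most $\delta$, such that
\begin{equation}\label{last}
\Pi(\mu_M/a^2)>\kappa\mu_M+1 .
\end{equation}
Choose $R$ so that $P(\mu_M,V)=0$ outside $B_R$. By Proposition \ref{pressure}(ii) and the definition of $P(\cdot,0)$,
\[
\lim_{v_0\downarrow0}P(\mu/a,v+v_0)\ge P(\mu/a^2,v)\qquad\text{for all }v\ge0 .
\]
By monotone convergence we can fix $v_0>0$ with
\begin{equation}\label{v0}
\int_{\Omega\cap B_R}P(\mu_m/a,V+v_0)\,dx\ge\Pi(\mu_m/a^2)-\frac\delta2\qquad(1\le m\le M).
\end{equation}

Tile $\R^N$ by cubes of side $L+d$, and let $Q_1,\dots,Q_n$ be those with $\e\overline{Q_j}\subset\Omega\cap B_R$. The sets $\e Q_j$ fill $\Omega\cap B_R$ in measure as $\e\to0$. Let $x_j+(0,L)^N$ be the cube of side $L$ concentric with $Q_j$.

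Let $v_j$ be the smallest number of the form $v_0a^{\gamma i/2}$, $i\in\mathbb N\cup\{0\}$, which is at least $\sup_{Q_j}V_\e+v_0$. Again these numbers lie in a fixed finite set, and $v_j\le a^\gamma(V_\e+v_0)$ on $Q_j$ for small $\e$. Define $J=\bigoplus_jJ_{L,v_j}$ and
\[
T:X_L^n\to\h,\qquad T(u_1,\dots,u_n)(x)=a^{1/\theta}\sum_je^{\imath A_\e(x_{Q_j})\cdot x}u_j(x-x_j).
\]
By Lemma \ref{loc}(i), (ii) and \eqref{AR}, we can fix $d$, depending on $a$ and $v_0$, so that for every $L$ and all small $\e$,
\begin{equation}\label{JT}
J_\e\circ T\le aJ .
\end{equation}

Let $S_m$ be as in Proposition \ref{sweep}. For $m\ge1$,
\[
-\e^NS_m=\Big(\frac L{L+d}\Big)^N\sum_j|\e Q_j|\,p_L(\mu_m,v_j).
\]
By Proposition \ref{pressure}(i) and (ii), for $x\in\e Q_j$,
\[
p_L(\mu_m,v_j)\ge P(\mu_m,v_j)-o(1)\ge P(\mu_m/a,V(x)+v_0)-o(1),
\]
where $o(1)\to0$ as $L\to\infty$, uniformly in $j$ and $m$. Also $\e^Nn\le|B_R|L^{-N}$. In view of \eqref{v0}, we can fix $L$ so large that
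\begin{equation}\label{Sm}
\limsup_{\e\to0}\e^N(S_m+n)\le-\Pi(\mu_m/a^2)+\delta\qquad(0\le m\le M).
\end{equation}

The functionals $J_{L,v_j}$ now belong to a finite set independent of $\e$, and their invariants are finite by Lemma \ref{haar}. By \eqref{last} and \eqref{Sm}, $S_M+n+\mu_Mk<0$ for small $\e$. Let $y$ be the chain given by Proposition \ref{sweep}. By \eqref{JT}, its image under $T$ satisfies the hypotheses of Lemma \ref{levels}(ii). Therefore
\[
\tilde c_k\le a\Big(\max_m(S_m+\mu_mk)+\delta k+n+K\Big),
\]
with $K$ independent of $\e$. Multiplying by $\e^N$ and using \eqref{Sm}, we obtain
\[
\limsup c_k(\e)\le a\Big(\max_m\big(\kappa\mu_m-\Pi(\mu_m/a^2)\big)+\delta(\kappa+1)\Big)\le a\big(\cE(a^2\kappa)+\delta(\kappa+1)\big).
\]
Let $\delta\to0$ and $a\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{levels}(i) and Proposition \ref{lower}, applied with $\mu/a^4$ in place of $\mu$,
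\[
\liminf c_k(\e)\ge a^{-4}\kappa\mu-\Pi(\mu)\qquad\text{for all }\mu>0\text{ and }a>1 .
\]
Hence $\liminf c_k(\e)\ge\cE(\kappa)$, and Proposition \ref{upper} gives \eqref{weyl}. The qualitative properties of $P$ are in Proposition \ref{pressure}.

For $f(t)=t^{(p-2)/2}$, let $b=\frac p{p-2}-\frac N{2s}$ and $u(x)=v^{1/(p-2)}\phi(v^{1/2s}x)$. Then $J_{L,v}(u)=v^bJ_{Lv^{1/2s},1}(\phi)$. By Lemma \ref{basic}(i),
\[
p_L(\mu,v)=v^{\frac p{p-2}}p_{Lv^{1/2s}}(\mu v^{-b},1),
\]
which proves \eqref{scalingP}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
We have $\cE(\kappa)\le E$ exactly when $\kappa\le\kappa(E)$. So $\kappa(\cdot)$ is the inverse of the continuous increasing function $\cE$. The limit follows from \eqref{weyl}, since $c_k(\e)$ is nondecreasing in $k$.

Suppose that there are only finitely many distinct solutions of energy at most $E$. Then each critical set at a level in $(0,E]$ is a finite union of circles, and has index at most $2$. So no value at most $E$ occurs more than twice among the $c_k(\e)$.
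\end{proof}

\section{Proof of Theorem \ref{high}}\label{sec6}

Both assertions follow by scaling from Theorem \ref{main}, in its version for real valued functions. Recall that the index is invariant under odd homeomorphisms.

\begin{proof}[Proof of Theorem \ref{high}]
(i) We have $I_\e(\e^{2s/(p-2)}u)=\e^{N\varrho}I_1(u)$, and hence $c_k(\e)=\e^{N\varrho}c_k$. Take $\e^N=|\Omega|/k$. Then \eqref{weyl} with $\kappa=|\Omega|$ reads
\[
\Big(\frac{|\Omega|}k\Big)^{\varrho}c_k\longrightarrow|\Omega|\,\sup_{\mu>0}\{\mu-P(\mu,0)\}.
\]
The supremum is the constant $C_{N,s,p}$. It is finite and positive by Proposition \ref{pressure}(iv).

(ii) Let $u(x)=\lambda^{\beta/(p-2)}\phi(x/\lambda)$ and $\e^{2s}=\lambda^{-2s-\beta}$. Then $I_1(u)=\lambda^{N+\beta p/(p-2)}I_\e(\phi)$. Choosing $\lambda$ so that $\e^N=1/k$, we find $k^{-\varrho_\beta}c_k=c_k(\e)\to\cE(1)$.
\end{proof}

\end{document}
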